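\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\t{\mathbf t}
\def\n{\mathbf n}
\def\b{\mathbf b}
\def\e{\mathbf e}
\def\N{\mathbf N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that translation surfaces with constant Gaussian curvature are cylindrical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasanis and L\'opez showed that a surface of $\R^3$ which is a sum of two curves and has constant Gaussian curvature is cylindrical. We give a short, self-contained proof, in which an explicit first integral replaces their elimination procedure.
\end{abstract}

\section{Introduction and statement of the result}

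The purpose of this note is to give an elementary answer to the following question:
\begin{quote}{\it Why can the sum of two space curves never be a surface with constant non-zero Gaussian curvature?}
\end{quote}
Sums of curves are a classical subject, treated for instance by Darboux \cite[Livre I]{da}. We use the following terminology.

\begin{definition}
A translation surface is a surface $S\subset\R^3$ covered by regular parametrizations $\Psi(s,t)=\alpha(s)+\beta(t)$, $(s,t)\in I\times J$, where $I,J$ are open intervals. We call $\alpha$ and $\beta$ the generating curves.
\end{definition}

Minimal translation surfaces are plentiful: they include the helicoid and Scherk's surface, and they are classified in \cite{lp,hl2}. With constant Gaussian curvature $K$, the obvious examples are the cylindrical surfaces, that is, open parts of ruled surfaces with parallel rulings. That there are no others was established in three stages.
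\begin{enumerate}
\item Liu \cite{liu} treated generating curves that lie in orthogonal planes.
\item L\'opez and Moruz \cite{lm} settled the case $K=0$, and the case $K\neq0$ with one planar generating curve.
\item Hasanis and L\'opez \cite{hl} removed all restrictions on the curves.
\end{enumerate}
We give a new proof of the complete result.

\begin{theorem}[Hasanis--L\'opez]\label{t1}
Let $S\subset\R^3$ be a translation surface whose Gaussian curvature $K$ is constant. Then $K=0$, and each piece $\Psi(I\times J)$ of $S$ is a cylindrical surface.
\end{theorem}

The only earlier proof known to us is that of \cite{hl}. It deals in turn with a generating curve that is a circle, a plane curve and a general curve. In the last case an eliminant leads to a polynomial of formal degree $68$, and the contradiction is extracted from its coefficient of degree $64$.

We keep the setting of \cite{hl}, namely the angle $\phi$ between the generating curves together with the curvature and torsion of one of them. We also borrow the idea of reaching an identity in a single quantity that varies with $t$, with coefficients depending only on $s$. The new point is that the equation which opens \cite[Sec.~4]{hl}, and is there differentiated twice more, can be \emph{integrated} once it is written in terms of the angle $\theta$ between the tangent plane of $S$ and the osculating plane of $\alpha$. One differentiation then gives a one-line identity in $\theta$, whose values at $0$ and $\pi$ lead to a contradiction. Circles and plane curves need no separate treatment, and no result from the papers above is used.

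In Sec.~\ref{s2} we derive three equations for $\phi$ and $\theta$ from the Frenet formulas. Sec.~\ref{s3} covers $K=0$, and Sec.~\ref{s4} excludes $K\neq0$.

\section{Preliminaries}\label{s2}

As in \cite{hl}, curves and surfaces are smooth. Parametrize $\alpha$ and $\beta$ by arc length, and let $\phi(s,t)\in(0,\pi)$ be the angle between $\alpha'(s)$ and $\beta'(t)$. A unit normal of $S$ is $\N=\alpha'\times\beta'/\sin\phi$. The second fundamental form is diagonal because $\Psi_{st}=0$. Writing it as $L\,ds^2+N\,dt^2$, we have
\begin{equation}\label{eK}
L=\langle\alpha'',\N\rangle,\qquad N=\langle\beta'',\N\rangle,\qquad K=\frac{LN}{\sin^2\phi}.
\end{equation}

Suppose that the curvature $k(s)$ of $\alpha$ is positive. Let $\tau(s)$ be its torsion and $\{\t,\n,\b\}$ its Frenet frame, so that $\t=\alpha'$ and
$$\t'=k\n,\qquad \n'=-k\t+\tau\b,\qquad \b'=-\tau\n.$$
Since $\sin\phi>0$ and $I\times J$ is simply connected, there is a smooth real function $\theta(s,t)$ such that
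\begin{equation}\label{ebeta}
\beta'=\cos\phi\,\t+\sin\phi\,\e,\qquad \e=\cos\theta\,\n+\sin\theta\,\b.
\end{equation}

\begin{lemma}\label{l1}
If $k>0$, then $L=-k\sin\theta$ and
\begin{align}
\phi_s&=-k\cos\theta,\label{e1}\\
\theta_s+\tau&=k\cot\phi\sin\theta,\label{e2}\\
k\,\theta_t\sin\theta&=-K\sin\phi.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
The $s$-derivative of $\cos\phi=\langle\t,\beta'\rangle$ is $-\phi_s\sin\phi=k\sin\phi\cos\theta$, which gives \eqref{e1}. From $\N=\t\times\e=\cos\theta\,\b-\sin\theta\,\n$ we get
$$\N_s=k\sin\theta\,\t-(\theta_s+\tau)\,\e,\qquad \N_t=-\theta_t\,\e.$$
The $s$-derivative of $\langle\N,\beta'\rangle=0$ is $\langle\N_s,\beta'\rangle=0$, which gives \eqref{e2}. Finally, $L=-\langle\N_s,\t\rangle=-k\sin\theta$ and $N=-\langle\N_t,\beta'\rangle=\theta_t\sin\phi$, so \eqref{e3} follows from \eqref{eK}.
\end{proof}

\section{The flat case of Theorem \ref{t1}}\label{s3}

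This case is due to L\'opez and Moruz \cite{lm}. We deduce it from Lemma~\ref{l1}.

\begin{proposition}\label{p1}
If $K=0$ on $I\times J$, then $\Psi(I\times J)$ lies in a plane or one generating curve lies in a straight line. In both cases $\Psi(I\times J)$ is cylindrical.
\end{proposition}

\begin{proof}
If $L$ and $N$ vanish identically, then $\N$ is constant and the surface lies in a plane. Otherwise, after exchanging $\alpha$ and $\beta$ if necessary, $L(s_0,t_0)\neq0$ at some point. The set $J_0=\{t\in J:\beta'(t)=\beta'(t_0)\}$ is non-empty and closed in $J$. We show that it is open.

Let $t_1\in J_0$. By \eqref{eK}, $L$ depends on $t$ only through $\beta'(t)$, so $L(s_0,t_1)\neq0$. Hence, on a small rectangle around $(s_0,t_1)$, we have $k>0$ and $k\sin\theta=-L\neq0$. On this rectangle $\theta$ is independent of $t$ by \eqref{e3}, and then so is $\phi$ by \eqref{e2}. By \eqref{ebeta}, $\beta'$ is constant near $t_1$. Thus $J_0$ is open, so $J_0=J$ and $\beta$ lies in a straight line.
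\end{proof}

\begin{remark}
Different pieces $\Psi(I\times J)$ of a connected flat translation surface may be ruled in different directions, which is why Th.~\ref{t1} is stated for each piece. An example is the graph of $f(x)+f(y)$ over $\R^2\setminus[0,\infty)^2$, where $f$ is smooth, $f=0$ on $(-\infty,0]$ and $f''>0$ on $(0,\infty)$.
\end{remark}

\section{Proof of Theorem \ref{t1}}\label{s4}

By Prop.~\ref{p1}, it suffices to rule out that $K$ is a non-zero constant. Suppose that it is. Then $k>0$ by \eqref{eK}, so Lemma~\ref{l1} applies, and \eqref{e3} shows that $\sin\theta$ and $\theta_t$ never vanish. Put
$$m=\frac{k'}{k},\qquad h=2\theta_s+\tau.$$
Note that $k$, $\tau$ and $m$ depend only on $s$.

\medskip
\noindent{\it Step 1. The derivatives of $h$.}
Take the logarithmic derivative of \eqref{e3} with respect to $s$, and use \eqref{e1} and \eqref{e2}:
$$m+\frac{\theta_{st}}{\theta_t}+\theta_s\cot\theta=\phi_s\cot\phi=-(\theta_s+\tau)\cot\theta.$$
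Since $h_t=2\theta_{st}$, this says that
\begin{equation}\label{eht}
h_t=-2(m+h\cot\theta)\,\theta_t.
\end{equation}
Next, \eqref{e2} gives $h+\tau=2k\cot\phi\sin\theta$. Differentiating with respect to $s$ and using \eqref{e1}, we find
\begin{align*}
h_s+\tau'&=m(h+\tau)+2k^2(1+\cot^2\phi)\sin\theta\cos\theta+2k\,\theta_s\cot\phi\cos\theta\\
&=m(h+\tau)+k^2\sin2\theta+(2k\cot\phi\cos\theta)(k\cot\phi\sin\theta+\theta_s).
\end{align*}
By \eqref{e2}, the last two factors are $(h+\tau)\cot\theta$ and $h$. Therefore
\begin{equation}\label{ehs}
h_s=(h+\tau)(m+h\cot\theta)+k^2\sin2\theta-\tau'.
\end{equation}

\medskip
\noindent{\it Step 2. A first integral.}
Let $g(x)=x-\sin x\cos x$, so that $g'(x)=2\sin^2x$, and define
$$c=h\sin^2\theta+m\,g(\theta).$$
By \eqref{eht},
$$c_t=\big(h_t+2(m+h\cot\theta)\,\theta_t\big)\sin^2\theta=0,$$
so $c=c(s)$. The same differentiation with respect to $s$, together with \eqref{ehs} and $2\theta_s=h-\tau$, gives
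\begin{equation}\label{ecs}
\begin{split}
c'-m'g(\theta)&=\big(h_s+2(m+h\cot\theta)\,\theta_s\big)\sin^2\theta\\
&=\big(2h^2\cot\theta+2mh+k^2\sin2\theta-\tau'\big)\sin^2\theta.
\end{split}
\end{equation}
For $(s,x)\in I\times\R$ set
$$F(s,x)=c(s)-m(s)g(x).$$
At $x=\theta(s,t)$ we have $F=h\sin^2\theta$, and the partial derivative $F_s=c'-m'g(x)$ is the left side of \eqref{ecs}. Multiplying \eqref{ecs} by $\sin^3\theta$, we conclude that
\begin{equation}\label{emain}
2F^2\cos x+(2mF-F_s)\sin^3x+(k^2\sin2x-\tau')\sin^5x=0
\end{equation}
whenever $x=\theta(s,t)$.

\medskip
\noindent{\it Step 3. The contradiction.}
Fix $s\in I$. Since $\theta_t\neq0$, the values $\theta(s,t)$, $t\in J$, fill an open interval. The left side of \eqref{emain} is a polynomial in $x$, $\sin x$ and $\cos x$, hence analytic in $x$. Thus \eqref{emain} holds for \emph{all} $x\in\R$. Taking $x=0$ and $x=\pi$, we obtain
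$$0=F(s,0)=c(s),\qquad 0=F(s,\pi)=c(s)-\pi m(s).$$
As $s$ was arbitrary, $c$ and $m$ vanish on $I$, so $F$ and $F_s$ vanish identically. Now \eqref{emain} reduces to
$$k(s)^2\sin2x=\tau'(s)\qquad\mbox{for all } x\in(0,\pi),$$
which is impossible because $k(s)>0$. This proves Th.~\ref{t1}.\qed

\begin{remark}
The constancy of $K$ entered only in the derivation of \eqref{eht}, and only through $K_s=0$. Applying the argument on a small rectangle where $K\neq0$ therefore gives a stronger statement: if $K$ is constant along each curve $t=\mbox{const.}$, then $K=0$ and $\Psi(I\times J)$ is cylindrical.
\end{remark}

\end{document}
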